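\documentclass[oneside,a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Mixing actions of the rationals without uniform bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miles and Ward on mixing of all
orders for algebraic actions of~$\mathbb Q^d$, and of other torsion-free
abelian groups of finite rank, on connected groups. The uniform bound of
Evertse, Schlickewei and Schmidt is not needed: one average over a Galois
group reduces the problem to the finitely generated case. The proof
applies to all modules, with no assumption that they are cyclic or radical.
\end{abstract}
\maketitle

For a~$\mathbb Z^d$-action by automorphisms of a compact connected abelian
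group, mixing implies mixing of all orders. Schmidt and Ward~\cite{SW}
proved this by turning a failure of higher-order mixing into infinitely
many solutions of an~$S$-unit equation. Miles and Ward~\cite{MW} extended
the result to torsion-free abelian groups of finite rank, for actions dual
to a cyclic module with radical annihilator. They exhaust the acting group
by copies of~$\mathbb Z^d$, and so need a bound for the number of solutions
that is the same for every copy. This comes from the theorem of Evertse,
Schlickewei and Schmidt~\cite{ESS}, which rests on an absolute quantitative
subspace theorem and on lower bounds for heights.

The aim of this note is to remove the counting altogether. The proof has
two steps. Passing to a simple quotient of a module moves the problem into
a field (Lemma~\ref{field}). Averaging over a Galois group then deletes
every term of the equation that lies outside one finitely generated group
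(Lemma~\ref{descent}). There is no separate treatment of prime and radical
ideals, and no induction on the order of mixing. Beyond textbook material,
the only result quoted is the qualitative~$S$-unit theorem for a finitely
generated group. We do not reprove it: it is the arithmetic form of the
earlier theorem for~$\mathbb Z^d$, from which it can be recovered
(see~\cite{Ward}), so any proof must contain it or quote it. The passage
from~$\mathbb Z^d$ to finite rank, for which~\cite{MW} uses~\cite{ESS}, is
proved here in full.

Several of the ideas have a history. The localization in Lemma~\ref{field}
is adapted from~\cite{MW}. Descending from finite rank to finitely generated
groups by Kummer theory is due to Laurent~\cite{Laurent}; see also van den
Dries and G\"unayd{\i}n~\cite{DG}. The closest relatives of
Lemma~\ref{descent} that we know are a reduction of G\"unayd{\i}n and
Martin-Pizarro~\cite[\S1]{GM}, which quotes a freeness theorem of Bays and
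Zilber~\cite{BZ} (compare May~\cite{May}), and Tushev's
proof~\cite{Tushev} of a theorem of Brookes on prime ideals in group
algebras. We replace the freeness theorem by the one-line
identity~\eqref{commute}, borrowed from the short proof of Schinzel's
theorem on abelian binomials~\cite{Schinzel} associated with W\'ojcik and
Stevenhagen. Since our groups are torsion-free, nothing about vanishing sums
of roots of unity is required.

Throughout,~$\Gamma$ is a countable torsion-free abelian group. A sequence
in a group \emph{tends to infinity} if it takes each value only finitely
often. Call a sequence of~$r$-tuples
$(\gamma_1^{(j)},\dots,\gamma_r^{(j)})_{j\ge1}$ in~$\Gamma$
\emph{spreading} if~$\gamma_s^{(j)}-\gamma_t^{(j)}$ tends to infinity
whenever~$s\neq t$. A measure-preserving~$\Gamma$-action~$\alpha$ on a
probability space~$(X,\lambda)$ is \emph{mixing on~$r$ sets} if
$$
\lambda\Bigl(\bigcap_{s=1}^r\alpha_{\gamma_s^{(j)}}A_s\Bigr)
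\longrightarrow\prod_{s=1}^r\lambda(A_s)
$$
for all measurable sets~$A_s$ and all spreading sequences. The supremum of
such~$r$ is written~$\mathcal M(\alpha)$, and \emph{mixing} means mixing on
two sets.

\section{Algebraic actions}

Let~$\alpha$ be an algebraic action, that is, an action of~$\Gamma$ by
automorphisms of a compact metrizable abelian group~$X$ with Haar
measure~$\lambda$. Let~$R=\mathbb Z[\Gamma]$, with
basis~$(u^\gamma)_{\gamma\in\Gamma}$. The character group~$M=\widehat X$,
written additively, is an~$R$-module under~$u^\gamma a=a\circ\alpha_\gamma$.
The group~$X$ is connected exactly when~$M$ has no additive torsion.

A character has integral~$1$ if it is trivial and~$0$ otherwise, and
trigonometric polynomials are dense in~$L^r(\lambda)$. By H\"older's
inequality this gives the usual criterion: $\alpha$ fails to be mixing
on~$r$ sets if and only if there are~$a_1,\dots,a_r\in M$, not all zero,
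and a spreading sequence with
\begin{equation}\label{relation}
u^{\gamma_1^{(j)}}a_1+\dots+u^{\gamma_r^{(j)}}a_r=0\quad\mbox{for all }j.
\end{equation}

\begin{lemma}\label{field}
Suppose that~$\alpha$ is mixing, and that at least one
of~$a_1,\dots,a_r\in M$ has infinite additive order. Then there are a
field~$\mathbb K$ of characteristic zero, an injective
homomorphism~$\chi:\Gamma\to\mathbb K^\times$, and
elements~$c_1,\dots,c_r\in\mathbb K$, not all zero, such that
$$
\sum_s u^{\gamma_s}a_s=0\implies\sum_s c_s\chi(\gamma_s)=0
$$
for all~$\gamma_1,\dots,\gamma_r\in\Gamma$.
\end{lemma}

\begin{proof}
For~$\gamma\neq0$, multiplication by~$u^\gamma-1$ is injective on~$M$.
Indeed, if~$u^\gamma a=a$ then~$u^{j\gamma}a-a=0$ for all~$j$, and mixing
forces~$a=0$. Let~$U\subset R$ be the multiplicative set generated by these
elements~$u^\gamma-1$ and the non-zero integers.

No member of~$U$ kills an element of infinite order, so
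the~$U^{-1}R$-submodule~$N$ of~$U^{-1}M$ generated by~$a_1,\dots,a_r$ is
non-zero. Being finitely generated,~$N$ has a simple quotient, which we may
identify with~$\mathbb K=U^{-1}R/\mathfrak m$ for a maximal
ideal~$\mathfrak m$. Let~$c_s$ be the image of~$a_s$, and
put~$\chi(\gamma)=u^\gamma+\mathfrak m$. The implication holds by
linearity, and the~$c_s$ are not all zero because they generate the
quotient. Every member of~$U$ is invertible in~$\mathbb K$,
so~$\mathbb K$ has characteristic zero and~$\chi$ is injective.
\end{proof}

\section{Actions of~$\mathbb Q^d$}

By the \emph{rank} of an abelian group~$A$ we mean its rational rank,
$\dim_{\mathbb Q}A\otimes\mathbb Q$. The main theorem of Miles and
Ward~\cite[Th.~2.1]{MW} is the case~$M=R/I$, with~$I$ radical, of the
following result. The wording of their connectedness hypothesis is
discussed in Section~\ref{disconnected}.

\begin{theorem}\label{main}
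Let~$\Gamma$ be a countable torsion-free abelian group of finite rank, and
let~$\alpha$ be an algebraic~$\Gamma$-action on a connected group.
If~$\alpha$ is mixing, then~$\mathcal M(\alpha)=\infty$.
\end{theorem}

Here is the finiteness theorem that we quote from~\cite{Evertse}
and~\cite{PS}. It is a consequence of the qualitative subspace theorem, and
will be applied to a single group~$H$.

\begin{theorem}{\sc[Evertse; van der Poorten \& Schlickewei]}\label{units}
Let~$\mathbb K$ be a field of characteristic zero, $H$ a finitely generated
subgroup of~$\mathbb K^\times$, and~$b_1,\dots,b_n\in\mathbb K^\times$.
Then the equation~$b_1x_1+\dots+b_nx_n=1$ has only finitely many solutions
in~$H^n$ for which no non-empty subsum vanishes.
\end{theorem}

The next fact is classical, and we recall the reason for it.

\begin{lemma}\label{classical}
If~$k$ is a finitely generated field of characteristic zero, then every
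subgroup of~$k^\times$ of finite rank is finitely generated.
\end{lemma}

\begin{proof}
Free abelian groups have the stated property, so it is enough to map
$k^\times$ to a free abelian group with a kernel that has it too. For a
number field, take principal ideals; the kernel is finitely generated by
Dirichlet's unit theorem. Otherwise~$k$ is a function field in one variable
whose constant field~$k'$ is finitely generated and of smaller
transcendence degree. Take principal divisors; the kernel
is~$(k')^\times$, and induction applies.
\end{proof}

\begin{lemma}\label{descent}
Let~$\mathbb K$ be a field of characteristic zero, $G$ a torsion-free
subgroup of~$\mathbb K^\times$ of finite rank,
and~$b_1,\dots,b_n\in\mathbb K$. Then~$G$ has a finitely generated
subgroup~$H$ such that, for all~$x_1,\dots,x_n\in G$,
$$
\sum_{i=1}^n b_ix_i=1\implies\sum_{i\,:\,x_i\in H}b_ix_i=1.
$$
\end{lemma}

\begin{proof}
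We may take~$\mathbb K$ to be algebraically closed. Let~$W$ be its group of
roots of unity. Let~$k$ be the subfield generated by the~$b_i$ and a
maximal multiplicatively independent subset of~$G$. Then~$k$ is finitely
generated, and each element of~$G$ has a positive power in~$k$. Put
$$
L=k(W),\qquad H=G\cap L.
$$

Given a solution~$x_1,\dots,x_n\in G$, the field~$F=L(x_1,\dots,x_n)$ is a
finite Galois extension of~$L$. The map~$\sigma\mapsto\sigma(x_i)/x_i$ is a
homomorphism~$\Gal(F/L)\to W$, trivial exactly when~$x_i\in H$. So the
average of~$\sigma(x_i)$ over~$\Gal(F/L)$ is~$x_i$ if~$x_i\in H$, and is
zero otherwise. Averaging the equation proves the implication.

It remains to see that~$H$ is finitely generated. By
Lemma~\ref{classical} the group~$W\cap k$ is finite, of order~$w$ say. We
claim that
\begin{equation}\label{claim}
x^w\in Wk^\times\quad\mbox{for all }x\in H.
\end{equation}
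Choose~$m\ge1$ with~$x^m\in k$, and let~$e$ be the order of~$x$
modulo~$Wk^\times$, so that~$e\mid m$. Any~$\sigma$ in the abelian
group~$\Gal(L/k)$ acts on the~$m$th roots of unity
as~$\zeta\mapsto\zeta^\ell$ for some integer~$\ell$.
Any~$\tau\in\Gal(L/k)$ has~$\tau(x)=\zeta x$ with~$\zeta^m=1$, and commutes
with~$\sigma$, so
\begin{equation}\label{commute}
\tau\Bigl(\frac{\sigma(x)}{x^\ell}\Bigr)
=\frac{\sigma(\zeta x)}{(\zeta x)^\ell}
=\frac{\sigma(x)}{x^\ell}.
\end{equation}
Hence~$\sigma(x)/x^\ell\in k^\times$. Since~$\sigma(x)\in Wx$, this
gives~$e\mid\ell-1$, so~$\sigma$ fixes the~$e$th roots of unity.
As~$\sigma$ was arbitrary, these roots lie in~$k$. Thus~$e\mid w$,
proving~\eqref{claim}.

The group~$B=k^\times\cap WH$ has finite rank, so is finitely generated by
Lemma~\ref{classical}. By~\eqref{claim}, $x\mapsto x^wW$ maps~$H$
into the finitely generated group~$WB/W$, and this homomorphism is
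injective because~$H$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that~\eqref{relation} holds along a spreading sequence, with
the~$a_s$ not all zero. Since~$X$ is connected, some~$a_s$ has infinite
order, and Lemma~\ref{field} applies. Renumber so that the non-zero~$c_s$
are~$c_1,\dots,c_{n+1}$, and set
$$
b_i=-c_i/c_{n+1},\qquad
x_i^{(j)}=\chi\bigl(\gamma_i^{(j)}-\gamma_{n+1}^{(j)}\bigr)
\qquad(1\le i\le n).
$$
Then~$\sum_ib_ix_i^{(j)}=1$ for all~$j$, and each
sequence~$(x_i^{(j)})_{j\ge1}$ tends to infinity in~$G=\chi(\Gamma)$.

Take~$H$ from Lemma~\ref{descent}. For each~$j$ there is then a minimal
set~$J\subset\{i\mid x_i^{(j)}\in H\}$ with
\begin{equation}\label{final}
\sum_{i\in J}b_ix_i^{(j)}=1.
\end{equation}
This set is not empty, and by minimality no non-empty subsum
of~\eqref{final} vanishes. Some~$J$ occurs for infinitely many~$j$.
For~$i\in J$, Theorem~\ref{units} allows~$x_i^{(j)}$ only finitely many
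values along these~$j$, which is a contradiction.
\end{proof}

For~$\Gamma=\mathbb Q$, or any group of rank one, even Theorem~\ref{units}
can be avoided. In that case the group~$H$ in the last paragraph is
infinite cyclic, generated by~$h$ say. As~$h$ is not a root of unity, the
field~$\mathbb Q(h,b_1,\dots,b_n)$ has an absolute value with~$|h|\neq1$
(by Kronecker's theorem, when~$h$ is an algebraic integer). Since the
sequence is spreading, the ratio of the absolute values of any two terms
of~\eqref{final}, the right-hand side included, eventually leaves every
compact subset of~$(0,\infty)$. So for large~$j$ one term outweighs all the
others together, which is impossible.

Finite rank cannot be dropped from Theorem~\ref{main}: Miles and
Ward~\cite[\S3]{MW} show that the natural action
of~$\mathbb Q^\times_{>0}$ on~$\widehat{\mathbb Q}$
has~$\mathcal M=2$.

\section{Actions on disconnected groups}\label{disconnected}

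In~\cite[Th.~2.1]{MW} connectedness is expressed by the
condition~$I\cap\mathbb Z=\{0\}$. For prime~$I$ this is equivalent to
connectedness, but for radical~$I$ it is weaker, and the proof given there
uses the absence of additive torsion in~$R/I$. The hypothesis has to be
read in that sense, as it is in Theorem~\ref{main}, because the statement
is otherwise false.

To see this, take~$\Gamma=\mathbb Z^2$, $R=\mathbb Z[u_1^{\pm1},u_2^{\pm1}]$
and the prime ideals
$$
P_1=\langle u_1-2,u_2-3\rangle,\qquad P_2=\langle2,1+u_1+u_2\rangle.
$$
The ideal~$I=P_1\cap P_2$ is radical, and~$I\cap\mathbb Z=\{0\}$.
Since~$P_1+P_2$ contains the unit~$u_1$, we
have~$R/I\cong R/P_1\times R/P_2$. Both factors are domains in
which~$u_1$ and~$u_2$ are multiplicatively independent, so the action is
mixing. The second factor is Ledrappier's example~\cite{Ledrappier}, in
which~$1+u_1^{2^j}+u_2^{2^j}=0$ for all~$j$. So the action is not mixing on
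three sets.

The argument above shows that the group of components is the only
obstruction. This describes what happens under the weaker hypothesis, and
indeed for any module.

\begin{proposition}
Let~$\Gamma$ be as in Theorem~\ref{main}, and let~$\alpha$ be a mixing
algebraic~$\Gamma$-action on a group~$X$ with identity component~$X^0$.
If~$\overline\alpha$ is the induced action on~$X/X^0$,
then~$\mathcal M(\alpha)=\mathcal M(\overline\alpha)$.
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{main} used connectedness only to find an~$a_s$ of
infinite order. It therefore shows that whenever~\eqref{relation} holds
along a spreading sequence, every~$a_s$ lies in the torsion subgroup
of~$M$. This subgroup is the dual of~$X/X^0$, so~$\alpha$
and~$\overline\alpha$ admit the same relations~\eqref{relation}.
\end{proof}

\end{document}
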